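\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title[The Duke--Erd\H{o}s--R\"odl problem for longer cycles]{The Duke--Erd\H{o}s--R\"odl Problem for All Even Cycle Lengths Above Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(G\) be a graph with \(n\) vertices and \(n^{2-\beta}\) edges. Duke, Erd\H{o}s, and R\"odl asked how large a subgraph \(G\) must contain in which any two edges share a cycle of length at most \(2k\). We answer this question, up to a constant factor, for every \(k\ge5\) and every fixed \(0<\beta<1-1/k\). With \(d=n^{1-\beta}\) and \(j=\floor{(k-1)/2}\), the number of edges that can be guaranteed has order
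\[
        \min\Bigl\{d^2,\ d\,(d^{k-1}/n)^{1/j},\ d^k/n\Bigr\}.
\]
For larger \(\beta\) it is \(n^{o(1)}\). In particular, the natural bound \(\Omega(n^{2-2\beta})\) holds if and only if \(\beta\le1-1/\floor{k/2}\). The threshold is \(1/2\) for cycles of length at most \(10\), and \(2/3\) for cycles of length at most \(12\).

The lower bound comes from the short paths between two vertices, which are located by a random walk. The matching obstruction is a one-sided blow-up of an unbalanced random bipartite graph.
\end{abstract}

\maketitle

\section{Introduction}

In the papers \cite{DuEr82,DER84,DER91,DER92}, Duke, Erd\H{o}s, and R\"odl studied subgraphs in which any two edges share a short cycle. Their general problem, as described by Fox and Sudakov \cite{FS08}, is to find the size of the largest such subgraph that can be guaranteed, as a function of the cycle length and of the numbers of vertices and edges of the host graph. If the host has \(n\) vertices and \(n^{2-\beta}\) edges, a disjoint union of cliques shows that the answer is \(O(n^{2-2\beta})\), whatever the cycle length. The first thing one wants to know is when this bound is attained.

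For cycles of length at most \(6\) and \(\beta<1/2\), the answer is only \(\Theta(n^{2-3\beta})\). With cycles of length at most \(12\), the order \(n^{2-2\beta}\) is attained for \(\beta\) below a fixed constant. Both results are from \cite{DER84}; see also \cite{FS08}. Fox and Sudakov \cite{FS08} attained the order \(n^{2-2\beta}\) with cycles of length at most \(8\) when \(\beta<1/5\), with adjacent edges sharing cycles of length at most \(6\). They asked for the full range of \(\beta\), and observed that their method, which needs large codegrees, cannot reach \(\beta=1/2\). Li \cite{Li26} recently extended the range to \(\beta\le1/3\), without the condition on adjacent edges.

Here we solve the general problem for cycles of length at most \(2k\), for every \(k\ge5\) and at every polynomial density. This includes \(\beta\ge1/2\), where the host may have no \(C_4\). To our knowledge, for no \(k\ge5\) was the range of the bound \(n^{2-2\beta}\) known, or the order of magnitude beyond that range.

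Graphs are finite and simple, paths and cycles have no repeated vertices, and the length of a path or cycle is its number of edges. Implicit constants may depend on \(k\), and from Section~\ref{sec:random} onwards also on \(\beta\). We follow the terminology of \cite{Li26}.

\begin{definition}[Internal cycle-connectedness]\label{def:connected}
A graph \(H\) is \emph{internally \(C_{\le r}\)-connected} if, for any two distinct edges of \(H\), some cycle of \(H\) of length at most \(r\) contains both. For \(0<\beta<1\), let \(f_k(n,\beta)\) be the largest integer \(f\) such that every \(n\)-vertex graph with at least \(n^{2-\beta}\) edges has an internally \(C_{\le2k}\)-connected subgraph with at least \(f\) edges.
\end{definition}

The subgraphs that we find are bipartite, so our results are unchanged if only even cycles are allowed, as in \cite{FS08}. The main theorem shows that there are three regimes.

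\begin{theorem}[The order of \(f_k\)]\label{thm:main}
Fix \(k\ge5\) and \(0<\beta<1-1/k\). Put \(d=n^{1-\beta}\) and \(j=\floor{(k-1)/2}\). Then, as \(n\to\infty\),
\[
f_k(n,\beta)=
\begin{cases}
\Theta_{k}(d^2), & 0<\beta\le 1-\dfrac1{\floor{k/2}},\\[3mm]
\Theta_{k,\beta}\bigl(d\,(d^{k-1}/n)^{1/j}\bigr), & 1-\dfrac1{\floor{k/2}}\le\beta\le1-\dfrac1{k-1},\\[3mm]
\Theta_{k,\beta}(d^k/n), & 1-\dfrac1{k-1}\le\beta<1-\dfrac1k.
\end{cases}
\]
\end{theorem}

Since \(f_k(n,\beta)\) is non-increasing in \(\beta\), it follows that \(f_k(n,\beta)=n^{o(1)}\) for \(\beta\ge1-1/k\). For cycles of length at most \(10\), the three orders are
\[
        n^{2-2\beta},\qquad n^{5/2-3\beta},\qquad n^{4-5\beta},
\]
and the transitions occur at \(\beta=1/2\) and \(\beta=3/4\).

\begin{corollary}[The exact threshold]\label{cor:threshold}
Fix \(k\ge5\) and \(0<\beta<1\). Then \(f_k(n,\beta)=\Omega(n^{2-2\beta})\) if and only if \(\beta\le1-1/\floor{k/2}\). For larger \(\beta\) the bound fails by a power of \(n\).
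\end{corollary}

The lower bound in Theorem~\ref{thm:main} holds uniformly in the density.

\begin{theorem}[Internal cores at all densities]\label{thm:lower}
For every \(k\ge5\) there is \(c_k>0\) such that the following holds, with \(j=\floor{(k-1)/2}\). If \(d>0\), then every \(n\)-vertex graph with at least \(dn\) edges has an internally \(C_{\le2k}\)-connected subgraph \(H\) with
\[
        e(H)\ge c_k\min\Bigl\{d^2,\ d\,(d^{k-1}/n)^{1/j},\ d^k/n\Bigr\}.
\]
\end{theorem}

The proof of Theorem~\ref{thm:lower} uses two centres, where \cite{FS08,Li26} use one. Some two vertices are joined by \(\Omega(d^k/n)\) paths of length \(k\), but these paths may use few edges. We show that almost every way in which this can happen produces two other vertices whose short connecting paths use \(\Omega(d^2)\) edges. The exception is that alternate vertices of a typical path can each be replaced in many ways. This exception is responsible for the middle regime. The step from many paths to many disjoint paths is in the spirit of the admissible and good paths of Conlon, Janzer, and Lee \cite{CJL21}; see also \cite{Jan21}.

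The obstruction realizes the exception. We take an unbalanced random bipartite graph \(F\), too sparse by a constant factor for typical pairs of edges to share a short cycle, and replace each vertex on its smaller side by a set of twins. In the third regime essentially no blow-up is needed. The main step is to prove that every subgraph of \(F\) of diameter at most \(k\), viewed as a metric space, is covered by \(O(1)\) balls of radius \(k/2\).

The closest precedent for this construction is due to Fox and Sudakov \cite{FS10}. They found subgraphs of small diameter from the walks between two vertices, bounded the subgraphs of diameter \(3\) in a random bipartite graph of density about \(n^{-1/2}\), and then blew up both sides. Ball-covering theorems are known for planar graphs \cite{CEV07} and for graphs of bounded distance VC-dimension \cite{BT15}. Our proof instead uses a closure operation of the kind introduced for sparse random graphs by Shelah and Spencer \cite{ShSp88}. We also keep prescribed pairs of vertices far apart, a role played by the fibres of a random lift in \cite{Li26}. Apart from Chernoff's inequality, the proofs are self-contained.

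\section{Internal cores at all densities}\label{sec:lower}

This section contains the proof of Theorem~\ref{thm:lower}. Fix \(k\ge5\). For a graph \(J\) with at least one edge, let \(\theta(J)\) be the maximum, over distinct vertices \(u,v\), of the number of edges of \(J\) that lie on some \(u\)--\(v\) path of length at most \(k\).

\subsection{From two centres to a core}

\begin{lemma}[Two-centre routing]\label{lem:routing}
The graph \(J\) has an internally \(C_{\le2k}\)-connected subgraph with \(\Omega(\theta(J))\) edges.
\end{lemma}

\begin{proof}
Call a graph \emph{\(\ell\)-layered} if its vertices have labels in \(\{0,\dots,\ell\}\), exactly one vertex has label \(0\), exactly one has label \(\ell\), and every edge lies on a path whose labels are \(0,1,\dots,\ell\) in this order. Call such paths \emph{monotone}.

Choose \(u,v\) attaining \(\theta(J)\). For some \(\ell\le k\), at least \(\theta(J)/k\) edges lie on \(u\)--\(v\) paths of length \(\ell\). If \(\ell=1\), a single edge proves the lemma. Otherwise give \(u,v\) the labels \(0,\ell\), and give the other vertices independent uniform labels in \(\{1,\dots,\ell-1\}\). Each \(u\)--\(v\) path of length \(\ell\) is monotone with probability at least \(k^{-k}\). Hence \(J\) has an \(\ell\)-layered subgraph with \(\Omega(\theta(J))\) edges.

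We show by induction that an \(\ell\)-layered graph with \(m\) edges has an internally \(C_{\le2\ell}\)-connected subgraph with at least \(m/(2^\ell\ell!)\) edges. The case \(\ell=1\) is trivial, so let \(\ell\ge2\).

Suppose that some monotone path \(P\) shares an interior vertex with every monotone path. For an interior vertex \(w\) of \(P\), cut all monotone paths through \(w\) at \(w\). Their initial parts form a layered graph with fewer layers, and so do their final parts. These \(2(\ell-1)\) graphs cover all the edges, and we apply induction to the largest.

Otherwise every monotone path is internally disjoint from another one, and so lies on a cycle of length \(2\ell\). We claim that the whole graph is then internally \(C_{\le2\ell}\)-connected. Let \(e\ne f\) be edges with labels \(i,i+1\) and \(i',i'+1\), where \(i\le i'\), and take monotone paths \(P\ni e\) and \(Q\ni f\). If \(P\) and \(Q\) share a vertex with label in \([i+1,i']\), then a single monotone path contains \(e\) and \(f\), and we are done. If not, take the largest label \(r\le i\) and the smallest label \(r'\ge i'+1\) at which \(P\) and \(Q\) agree. Since \(e\ne f\), the parts of \(P\) and \(Q\) between these labels form a cycle. It contains \(e\) and \(f\) and has length \(2(r'-r)\le2\ell\).
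\end{proof}

\subsection{Tame paths}

For the rest of the section, \(J\) is a bipartite graph with at most \(n\) vertices and minimum degree at least \(D>0\). Write \(\codeg(x,y)\) for the number of common neighbours of \(x\) and \(y\), and put
\[
        \theta=\theta(J),\qquad \Lambda=1+\frac{100k\theta}{D}.
\]

\begin{definition}[Rich and tame paths]\label{def:tame}
A path of length \(\ell\ge2\) is \emph{rich} if its ends are joined in \(J\) by three internally disjoint paths of length \(\ell\). The \emph{type} of a path \(x_0\dots x_\ell\) is the set of indices \(1\le i\le\ell-1\) for which \(x_{i-1}x_ix_{i+1}\) is rich. The path is \emph{tame} if
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item it has no rich subpath of length between \(3\) and \(k-2\);
\item its type contains no two consecutive indices;
\item \(\codeg(x_{i-1},x_{i+1})\le\Lambda\) for \(1\le i\le\ell-1\).
\end{enumerate}
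\end{definition}

Subpaths of tame paths are tame. Let \(x_0,x_1,\dots\) be the simple random walk on \(J\), with \(x_0\) chosen with probability proportional to its degree. This walk is stationary. Given the past, each possible next vertex has probability at most \(1/D\).

\begin{lemma}[Most walks are tame]\label{lem:tame}
Suppose that \(D\ge100(k+2)^2\) and \(\theta\le D^2/(100k^2)\). With probability at least \(1/3\), the walk \(x_0\dots x_k\) is a tame path whose type has at most \(j\) elements.
\end{lemma}

\begin{proof}
We estimate the probabilities of three events.

First let \(3\le\ell\le k-2\), and consider the event that \(x_0\dots x_\ell\) is a rich path. Condition on \(x_0,\dots,x_{\ell-2}\), which we may assume to be distinct. In particular \(x_0\ne x_{\ell-2}\). If the event occurs, some path of length \(\ell\) from \(x_\ell\) to \(x_0\) avoids \(x_{\ell-2}\) and \(x_{\ell-1}\). Appending it to \(x_{\ell-2}x_{\ell-1}x_\ell\) gives an \(x_{\ell-2}\)--\(x_0\) path of length \(\ell+2\le k\) through the edge \(x_{\ell-1}x_\ell\). There are at most \(\theta\) such edges, and the bipartition fixes their orientation. So the event has probability at most \(\theta/D^2\).

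Next consider the event that \(x_0x_1x_2x_3\) is a path of type \(\{1,2\}\). Condition on \(x_0,x_1\). If the event occurs, then \(x_0,x_2\) have a common neighbour \(y\notin\{x_1,x_3\}\), and \(x_1,x_3\) have a common neighbour \(z\notin\{x_0,x_2\}\). As \(J\) is bipartite,
\begin{equation}\label{eq:five}
        x_0-y-x_2-x_3-z-x_1
\end{equation}
is a path. It has length \(5\le k\) and contains \(x_2x_3\). So this event also has probability at most \(\theta/D^2\).

Finally consider the event that \(x_0x_1x_2\) is a path with \(\codeg(x_0,x_2)>\Lambda\). Condition on \(x_0,x_1\). Each possible \(x_2\) gives more than \(\Lambda-1\) paths \(x_0-y-x_2-x_1\), and all the resulting edges \(yx_2\) are distinct. So there are at most \(\theta/(\Lambda-1)\) possibilities for \(x_2\), and the event has probability at most \(1/(100k)\).

The walk \(x_0\dots x_{k+1}\) repeats a vertex with probability at most \((k+2)^2/D\). By stationarity, the probability that it is not a tame path is therefore at most
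\[
        \frac{(k+2)^2}{D}+k^2\frac{\theta}{D^2}+\frac{k}{100k}<\frac13.
\]
Suppose that it is a tame path. A subset of \(\{1,\dots,k-1\}\) without consecutive elements has at most \(j\) elements, unless \(k\) is even and the subset is \(\{1,3,\dots,k-1\}\). By (T2), the paths \(x_0\dots x_k\) and \(x_1\dots x_{k+1}\) cannot both have this exceptional type. The two walks have the same distribution, and the lemma follows.
\end{proof}

\begin{lemma}[Counting tame paths]\label{lem:count}
Let \(1\le\ell\le k-2\). The number of tame paths of length \(\ell\) with given first vertex, last vertex and type \(I\) is \(O(\Lambda^{|I|})\).
\end{lemma}

\begin{proof}
We use induction on \(\ell\), and may assume that at least one such path exists. The case \(\ell=1\) is trivial. For \(\ell=2\) there are at most \(2\) paths if \(I=\varnothing\), and at most \(\Lambda\) otherwise, by (T3).

Let \(\ell\ge3\). By (T1), a maximal family of internally disjoint paths of length \(\ell\) between the given ends has at most two members. Every path to be counted passes through one of their at most \(2\ell\) interior vertices. Fix this vertex and its position \(i\). It cuts the path into two shorter tame paths with prescribed ends and types. These types have \(|I\setminus\{i\}|\) elements in total, so induction applies.
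\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The given graph has a bipartite subgraph with at least \(dn/2\) edges. Repeatedly deleting vertices of degree less than \(D=d/2\) leaves a non-empty graph \(J\) of minimum degree at least \(D\). By Lemma~\ref{lem:routing}, it suffices to bound \(\theta\) from below. If a hypothesis of Lemma~\ref{lem:tame} fails, then \(\theta=\Omega(D^2)\), since \(\theta\ge1\). So assume that both hold.

By Lemma~\ref{lem:tame} and averaging, there are a set \(I\) with \(|I|\le j\) and vertices \(u,v\) with the following property: given \(x_0=u\), the walk \(x_0\dots x_k\) is a tame \(u\)--\(v\) path of type \(I\) with probability at least \(1/(3\cdot2^kn)\). Each path has conditional probability at most \(D^{-k}\). Hence there are \(\Omega(D^k/n)\) tame \(u\)--\(v\) paths of length \(k\) and type \(I\).

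Choose \(1\le i\le k-2\) so that \(\{i,i+1\}\) meets \(I\), or arbitrarily if \(I\) is empty. On one of these paths there are at most \(\theta\) choices for \((x_i,x_{i+1})\). The two remaining parts have lengths \(i\) and \(k-1-i\), both between \(1\) and \(k-2\), and their types have at most \(j-1\) elements in total. Lemma~\ref{lem:count} gives
\[
        \frac{D^k}{n}=O\bigl(\theta\Lambda^{j-1}\bigr).
\]
If \(\theta\le D\), then \(\Lambda=O(1)\) and \(\theta=\Omega(D^k/n)\). Otherwise \(\Lambda=O(\theta/D)\), so \(\theta^j=\Omega(D^{k+j-1}/n)\), that is, \(\theta=\Omega\bigl(D(D^{k-1}/n)^{1/j}\bigr)\).
\end{proof}

\section{An unbalanced random graph}\label{sec:random}

We now begin the construction of the obstruction. Throughout Sections~\ref{sec:random}--\ref{sec:blowup}, fix \(k\ge5\) and
\begin{equation}\label{eq:range}
        1-\frac1{\floor{k/2}}<\beta<1-\frac1k,
\end{equation}
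and let \(n\) be sufficiently large. In these sections we take \(d=16n^{1-\beta}\); the factor \(16\) absorbs a constant loss at the end. Put
\[
        L=\ceil{\Bigl(\frac{100d^{k-1}}{n}\Bigr)^{1/j}},\qquad
        s=\frac dL,\qquad
        \mu=\frac{d^{k-1}}{L^jn},\qquad
        M=\mu d.
\]
Then \(\mu\le1/100\). If \(L\ge2\), then \(\mu\ge2^{-j}/100\), and so
\begin{equation}\label{eq:dM}
        d=O(M)\qquad\text{whenever }L\ge2.
\end{equation}
In that case also \(s=\Omega\bigl((n/d^{\floor{k/2}})^{1/j}\bigr)\), because \(k-1-j=\floor{k/2}\). If \(L=1\), then \(s=d\) and \(M=d^k/n\). In both cases \eqref{eq:range} gives a constant \(\eta=\eta(k,\beta)>0\) with
\[
        s\ge n^{2\eta},\qquad M\ge n^{2\eta}.
\]
Fix \(R=\ceil{2/\eta}\).

\begin{definition}[Ears and constructions]\label{def:ears}
An \emph{ear} of a graph \(Z\) is a path of length between \(1\) and \(k-2\) whose ends belong to \(Z\), and whose edges and interior vertices do not. A \emph{construction} in a graph \(F\) builds a subgraph of \(F\) from the empty graph in steps. Each step adds either a new isolated vertex, called a \emph{seed}, or an ear of the current graph.
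\end{definition}

Recall that a graph is \emph{\(\Delta\)-degenerate} if each of its non-empty subgraphs has a vertex of degree at most \(\Delta\).

\begin{proposition}[The base graph]\label{prop:base}
There is a bipartite graph \(F\) with classes \(A\) and \(B\), where \(|A|=n\) and \(|B|=\floor{n/L}\), that has the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item \(e(F)\ge ns/2\), and every vertex of \(B\) has degree at most \(2d\).
\item \(F\) has no cycle of length at most \(k\).
\item Any two distinct vertices are joined by \(O(M)\) paths of length at most \(k\).
\item A construction in \(F\) with \(\sigma\) seeds, where \(1\le\sigma\le(\log n)^3\), has fewer than \(R\sigma\) ears.
\item Every subgraph of \(F\) of diameter at most \(k\) is \(O(\log n)\)-degenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(F_0\) contain each edge between \(A\) and \(B\) independently with probability \(p=d/n\). By Chernoff's inequality, with high probability \(e(F_0)=(1+o(1))ns\) and all degrees in \(B\) are at most \(2d\).

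A path of length \(\ell\) has at least \(\floor{(\ell-1)/2}\) interior vertices in \(B\). So the expected number of paths of length \(\ell\) in \(F_0\) between two given vertices is at most
\[
        \mu_\ell=\frac{d^\ell}{L^{\floor{(\ell-1)/2}}\,n}.
\]
These numbers satisfy
\begin{equation}\label{eq:mu}
        \mu_{\ell+1}\ge s\mu_\ell,\qquad \mu_k=M,\qquad \mu_{k-2}=\frac{\mu}{s}\le n^{-2\eta}.
\end{equation}

\smallskip
\noindent\emph{Path counts.}
Fix \(u\ne v\) and \(\ell\le k\), and let \(X\) count the \(u\)--\(v\) paths of length \(\ell\) in \(F_0\). Put \(r=\ceil{3\log n}\). For every set \(U\) of at most \(kr\) pairs in \(A\times B\), we claim that
\begin{equation}\label{eq:moment}
        \sum_Pp^{|E(P)\setminus U|}\le M+(2kr+1)^k\max\{1,M/s\}\le2M,
\end{equation}
where \(P\) ranges over all possible \(u\)--\(v\) paths of length \(\ell\). The paths with no edge in \(U\) contribute at most \(\mu_\ell\le M\). For the others, there are at most \((2kr+1)^k\) ways to specify which positions carry which oriented edges of \(U\). What remains consists of paths with prescribed ends and total length at most \(k-1\). By \eqref{eq:mu}, a remaining path of length at most \(k-2\) contributes a factor at most \(1\), and one of length \(k-1\) contributes at most \(M/s\). This proves \eqref{eq:moment}.

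Expanding \(X^r\) and applying \eqref{eq:moment} to one path at a time gives \(\mathbb E X^r\le(2M)^r\). Thus \(\Pr(X\ge6M)\le3^{-r}\le n^{-3}\), and \(F_0\) satisfies (F3) with high probability.

\smallskip
\noindent\emph{Constructions.}
Suppose that a construction has \(\sigma\le(\log n)^3\) seeds and at least \(R\sigma\) ears. A seed belongs to no earlier ear, so we may add all seeds first and then stop after \(R\sigma\) ears. The ends and the length of each ear can be chosen in at most \(k(\sigma+kR\sigma)^2\le n^\eta\) ways. Since ears are edge-disjoint, \eqref{eq:mu} bounds the expected number of these constructions by
\[
        (2n)^\sigma\bigl(n^\eta\cdot n^{-2\eta}\bigr)^{R\sigma}\le(2/n)^\sigma.
\]
Summing over \(\sigma\ge1\) shows that \(F_0\) satisfies (F4) with high probability.

\smallskip
\noindent\emph{Deletion.}
Let \(W=A\) if \(k\) is even, and \(W=B\) if \(k\) is odd. Every path from \(W\) to \(B\) has length congruent to \(k-1\) modulo \(2\), and in both cases \(|W|\mu_{k-1}\le\mu n\). Independently of \(F_0\) and of one another, \emph{mark} each pair \(\{w,b\}\) with \(w\in W\), \(b\in B\) and \(w\ne b\) with probability \(p\). The expected number of paths of length at most \(k-1\) in \(F_0\) that join a marked pair is at most
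\[
        |W||B|p\cdot2\mu_{k-1}\le2\mu ns.
\]
The expected number of cycles of length \(2i\) is at most \((n|B|p^2)^i\le(ds)^i\). The number \((ds)^{\floor{k/2}}\) equals \(\mu ns\) for even \(k\) and \(\mu n\) for odd \(k\). So the expected number of cycles of length at most \(k\) is also at most \(2\mu ns\).

By Markov's inequality, with probability at least \(4/5\) there are at most \(ns/5\) of these paths and cycles. Delete an edge from each to obtain \(F\). With probability at least \(4/5-o(1)\), this graph satisfies (F1)--(F4).

\smallskip
\noindent\emph{Degeneracy.}
Put \(t=\ceil{3\log(2n)/p}\). The probability that there are disjoint \(t\)-sets \(W'\subseteq W\) and \(B'\subseteq B\) with no marked pair between them is at most \((2n)^{2t}\exp(-pt^2)=o(1)\). Also, a binomial variable \(Y\) satisfies \(\Pr(Y\ge x)\le2^{-x}\) for \(x\ge6\mathbb EY\). A union bound therefore shows that, with high probability, all \(A'\subseteq A\) and \(B'\subseteq B\) satisfy
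\begin{equation}\label{eq:edges}
        e_{F_0}(A',B')\le6p|A'||B'|+2(|A'|+|B'|)\log_2n.
\end{equation}
Assume that both conclusions hold, and let \(K\subseteq F\) have diameter at most \(k\). By parity, a vertex of \(K\) in \(W\) and a vertex of \(K\) in \(B\) are at distance at most \(k-1\), so they do not form a marked pair. Hence one class of \(K\) has fewer than \(2t\) vertices. Since \(pt=O(\log n)\), inequality \eqref{eq:edges} shows that every subgraph of \(K\) has average degree \(O(\log n)\). This gives (F5).
\end{proof}

Fix such a graph \(F\). The rest of the argument is deterministic. A walk is \emph{non-backtracking} if it never traverses the same edge twice in succession. By (F2), every non-backtracking walk of length at most \(k\) in \(F\) is a path.

\section{Covering subgraphs of small diameter}\label{sec:cover}

Let \(K\) be a connected subgraph of \(F\) with at least one edge. In this section, degrees and distances are taken in \(K\). Given \(Y\subseteq V(K)\), the \emph{height} of a vertex \(x\) is \(h(x)=\dist(x,Y)\). A \emph{route} from a vertex \(z\notin Y\) is a path in \(K\) of length at most \(k-2\) that starts at \(z\) and meets \(Y\) exactly in its last vertex. Fix the constant
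\[
        \kappa=(2Rk)^k.
\]

\subsection{Closed sets}

\begin{lemma}[Many paths give many ears]\label{lem:ears}
Let \(Z\subseteq K\). Suppose that \(K\) has more than \(\kappa\) paths of length between \(1\) and \(k-2\) with both ends in \(Z\) and no edge in \(Z\). Then \(2R\) ears can be added successively to \(Z\) within \(K\). In particular, two distinct vertices of \(K\) are joined by at most \(\kappa\) paths of length at most \(k-2\).
\end{lemma}

\begin{proof}
Suppose that fewer than \(2R\) ears have been added. They have fewer than \(2Rk\) edges, and these edges form at most \(\kappa\) paths of length at most \(k-2\). So one of the given paths has an edge outside the current graph. Start with its first such edge and follow the path until it next meets the current graph. This gives another ear. For the last assertion, let \(Z\) consist of two seeds and apply (F4).
\end{proof}

\begin{definition}[Closed and cheap sets]\label{def:closed}
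A set \(Y\subseteq V(K)\) is \emph{closed} if
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item no path in \(K\) of length between \(2\) and \(k-2\) has both ends in \(Y\) and all interior vertices outside \(Y\);
\item there are at most \(\kappa\) routes from each vertex outside \(Y\).
\end{enumerate}
It is \emph{\(\tau\)-cheap} if it is the vertex set produced by a construction in \(K\) with \(\sigma\) seeds and \(\nu\) ears, where
\[
        \sigma\le2\tau\qquad\text{and}\qquad\sigma-\frac{\nu}{2R}\le\tau.
\]
\end{definition}

The empty set is closed and \(0\)-cheap. Adding a vertex to a \(\tau\)-cheap set gives a \((\tau+1)\)-cheap set. The bound \(\kappa\) in (C2) does not depend on \(|Y|\), and this will be essential.

\begin{lemma}[Closure]\label{lem:closure}
Let \(\tau\le(\log n)^3/3\). Every \(\tau\)-cheap set has \(O(\tau)\) vertices and is contained in a closed \(\tau\)-cheap set.
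\end{lemma}

\begin{proof}
By (F4), a \(\tau\)-cheap set \(Y\) has at most \(\sigma+k\nu\le2(1+kR)\tau\) vertices. Suppose that \(Y\) is not closed. If (C1) fails, add the offending path to the construction as an ear. If (C2) fails at \(z\), add \(z\) as a seed and then add \(2R\) ears by Lemma~\ref{lem:ears}.

Neither operation increases \(\sigma-\nu/(2R)\). The new construction has at most \(2\tau+1\le(\log n)^3\) seeds, so (F4) applies to it and gives \(\sigma/2\le\sigma-\nu/(2R)\le\tau\). Thus we obtain a strictly larger \(\tau\)-cheap set. Since \(K\) is finite, repeating this leads to a closed set.
\end{proof}

\subsection{The covering argument}

\begin{proposition}[A bounded set of centres]\label{prop:cover}
Suppose that any two edges of \(K\) lie on a closed walk in \(K\) of length at most \(2k\). Then there is an \(O(1)\)-cheap set \(Y\) such that
\begin{equation}\label{eq:cover}
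        h(x)+h(y)\le k-1\qquad\text{for every edge }xy\text{ of }K.
\end{equation}
\end{proposition}

\begin{proof}
Regard each edge as a segment of length \(1\). A \emph{point} is a vertex or the midpoint of an edge. By hypothesis, any two points are at distance at most \(k\). Call a point \emph{far from \(Y\)} if its distance from \(Y\) exceeds \(k/2\). Every point is far from the empty set.

If no point is far from \(Y\), then \eqref{eq:cover} holds. Indeed, suppose that \(h(x)+h(y)\ge k\). If the two heights are equal, the midpoint of \(xy\) is far. If they differ, the higher end is far.

For a point \(z\), let \(S(z)\) be the set of vertices at distance at most \(3/2\) from \(z\). We shall use the following fact, valid whenever \(Y\) is closed:
\begin{equation}\label{eq:down}
\begin{gathered}
\text{a vertex }x\notin Y\text{ has at most }\kappa\text{ neighbours }y\\
\text{with }h(y)\le\min\{h(x),k/2\}.
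\end{gathered}
\end{equation}
To see this, follow the edge \(xy\) by a shortest path from \(y\) to \(Y\). That path avoids \(x\), and the total length is at most \(\floor{k/2}+1\le k-2\). So each such \(y\) gives a different route from \(x\).

In the first three steps we prove the following claim.
\begin{quote}
If \(K\) is \(\Delta\)-degenerate, where \(1\le\Delta=O(\log n)\), then there is a closed \(O(\Delta^2)\)-cheap set from which no point is far.
\end{quote}
Put \(\Delta'=2(\Delta+\kappa)\).

\smallskip
\noindent\emph{Step 1: selecting far points.}
We show that if some point is far from a closed set \(Y\), then some point \(z\) with \(|S(z)|\le\Delta'\) is far from \(Y\). If there are far vertices, choose one with at most \(\Delta\) far neighbours. By \eqref{eq:down}, it has at most \(\kappa\) other neighbours. If there are no far vertices, let \(z\) be the far midpoint of an edge \(xy\). Then \(k\) is even and \(h(x)=h(y)=k/2\), which is the maximum height. By \eqref{eq:down}, both \(x\) and \(y\) have degree at most \(\kappa\), so \(|S(z)|\le2\kappa\).

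Put \(t=\floor{\Delta'\kappa(\kappa+1)^k}+1\) and \(Y_0=\varnothing\). For \(i=1,\dots,t\), as long as this is possible, choose a point \(z_i\) far from \(Y_{i-1}\) with \(|S(z_i)|\le\Delta'\). Then choose a closed \(i\Delta'\)-cheap set
\[
        Y_i\supseteq Y_{i-1}\cup S(z_i).
\]
Lemma~\ref{lem:closure} provides this set, since \(t\Delta'=O(\Delta^2)=O((\log n)^2)\). If no point is far from some \(Y_i\), the claim holds. Suppose instead that all \(t\) steps are completed and that a point \(z\) with \(|S(z)|\le\Delta'\) is far from \(Y_t\).

\smallskip
\noindent\emph{Step 2: no vertex is close to many selected points.}
For \(r\le k/2\), let \(m(r)\) be the maximum, over vertices \(y\), of the number of indices \(i\) with \(\dist(y,z_i)\le r\). Thus \(m(r)=0\) for \(r<0\).

Fix \(y\), and let \(i_0\) be the least index with \(y\in Y_{i_0}\), or \(t+1\) if there is none. No index \(i>i_0\) is counted, since \(z_i\) is far from a set containing \(y\). If an index \(i<i_0\) is counted, then \(S(z_i)\subseteq Y_{i_0-1}\), while \(y\notin Y_{i_0-1}\). A shortest path from \(y\) to \(z_i\) therefore begins with a route to \(Y_{i_0-1}\). The last vertex \(y'\) of this route satisfies \(\dist(y',z_i)\le r-1\), and there are at most \(\kappa\) possibilities for \(y'\). Hence \(m(r)\le1+\kappa\,m(r-1)\), and so
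\begin{equation}\label{eq:scatter}
        m(k/2)\le(\kappa+1)^k.
\end{equation}

\smallskip
\noindent\emph{Step 3: the contradiction.}
For each \(i\le t\), take a shortest path from \(z\) to \(z_i\). Its length is at most \(k\). It meets \(S(z_i)\subseteq Y_t\), so its length exceeds \(k/2\ge5/2\). It therefore contains a vertex \(w\in S(z)\) with \(\dist(z,w)\ge1\), and a vertex of \(S(z_i)\) at distance at least \(1\) from \(z_i\).

Let \(y\) be its first vertex in \(Y_t\). Then \(\dist(z,y)>k/2\), so \(y\) comes after \(w\) and
\[
        1\le\dist(y,z_i)<k/2.
\]
The part from \(w\) to \(y\) has length at most \(k-2\), and is thus a route to \(Y_t\). There are at most \(\Delta'\) choices for \(w\), then at most \(\kappa\) choices for \(y\), and then at most \((\kappa+1)^k\) choices for \(i\), by \eqref{eq:scatter}. This contradicts the choice of \(t\), and proves the claim.

\smallskip
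\noindent\emph{Step 4: removing the logarithm.}
By (F5), the claim applies with \(\Delta=O(\log n)\). It gives a closed set \(Y\) of size \(O((\log n)^2)\) for which all heights are at most \(k/2\). Let \(U\) be a non-empty subset of \(V(K)\). If \(U\subseteq Y\), take the vertices of \(K[U]\) as seeds and its edges as ears. By (F4), some vertex of \(K[U]\) has degree less than \(2R\). If \(U\not\subseteq Y\), a highest vertex of \(U\) has at most \(\kappa\) neighbours in \(U\), by \eqref{eq:down}. Hence \(K\) is \(\kappa\)-degenerate. Applying the claim again, with \(\Delta=\kappa\), completes the proof.
\end{proof}

\subsection{Edges and degrees in a covered graph}

\begin{lemma}[Extending an edge]\label{lem:extend}
Suppose that \(K\) has minimum degree at least \(2\). Let \(g\le k\), and let \(Y\) be a set such that \(h(x)+h(y)\le g-1\) for every edge \(xy\).
\begin{enumerate}[label=\textup{(\roman*)}]
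\item Every edge of \(K\) lies on a path of length at most \(g\) with both ends in \(Y\).
\item If \(Y\) is closed, then every vertex \(x\notin Y\) with \(g-h(x)\le k-2\) has degree at most \(\kappa\).
\end{enumerate}
\end{lemma}

\begin{proof}
Start a walk at a vertex \(x\) along an edge \(xy\). As long as the last step increased the height, continue along any edge other than the one just used. Eventually the walk takes a step \(x'y'\) with \(h(y')\le h(x')\). From \(y'\), follow a shortest path to \(Y\). The whole walk is non-backtracking, and its length is
\[
        \bigl(h(x')-h(x)\bigr)+1+h(y')\le g-h(x).
\]
It is therefore a path. If \(x\notin Y\), it meets \(Y\) only in its last vertex. So in (ii) each edge at \(x\) begins a route, and (C2) applies.

For (i), name the ends of the edge so that \(h(x)\le h(y)\), and precede the walk by a shortest path from \(Y\) to \(x\). The result is non-backtracking and has length at most \(g\), so it is a path.
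\end{proof}

\section{Bounding cycle-connected subgraphs of the blow-up}\label{sec:blowup}

Form \(G\) from \(F\) by replacing each \(b\in B\) with \(L\) \emph{twins}, each adjacent to all of \(N_F(b)\). The class \(A\) is unchanged. By (F1),
\begin{equation}\label{eq:size}
        |V(G)|\le2n,\qquad e(G)=L\,e(F)\ge\frac{nd}2.
\end{equation}
Let \(\pi:G\to F\) be the natural projection. The aim of this section is the following bound.

\begin{proposition}[The one-sided blow-up]\label{prop:blowup}
Every internally \(C_{\le2k}\)-connected subgraph of \(G\) has \(O(LM)\) edges.
\end{proposition}

\subsection{Projecting cycles}

A vertex \(a\in A\) on a cycle of \(G\) is a \emph{spur} of that cycle if its two neighbours on the cycle are twins. A spur projects to a detour \(b-a-b\).

\begin{lemma}[Reduced cycles]\label{lem:reduce}
Consider a cycle of \(G\) of length \(\ell\le2k\) with \(r\) spurs, whose image contains at least two vertices of \(B\). Projecting it and deleting the \(r\) detours gives a cycle of \(F\) of length \(\ell-2r\). This \emph{reduced cycle} contains every vertex of \(B\) in the image.
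\end{lemma}

\begin{proof}
We obtain a closed walk of length \(\ell-2r\) through all these vertices of \(B\). Its vertices in \(A\) are distinct, and each lies between two different vertices of \(B\). So the walk is non-backtracking. If it repeated a vertex, it would split into two closed non-backtracking walks of positive length. One of them would have length at most \(k\), contrary to (F2).
\end{proof}

Let \(H\subseteq G\) be internally \(C_{\le2k}\)-connected. We may assume that \(H\) has at least two edges and no isolated vertices, so that its minimum degree is at least \(2\). If \(\pi(H)\) has only one vertex in \(B\), then \(L\ge2\), and \(e(H)\le2dL=O(LM)\) by (F1) and \eqref{eq:dM}. From now on assume that \(\pi(H)\) has at least two vertices in \(B\).

A \emph{leaf} is a vertex of \(A\) that has degree \(1\) in \(\pi(H)\). Let \(K\) be obtained from \(\pi(H)\) by deleting the leaves, and let \(B^*\subseteq B\) be the set of their neighbours in \(\pi(H)\). A leaf is a spur of every cycle of \(H\) through it, so the reduced cycles arising from \(H\) lie in \(K\). By (F1),
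\begin{equation}\label{eq:split}
        e(H)\le L\,e(\pi(H))\le L\bigl(e(K)+2d|B^*|\bigr).
\end{equation}

\begin{lemma}[The graph without its leaves]\label{lem:core}
The graph \(K\) has minimum degree at least \(2\) and satisfies the hypothesis of Proposition~\ref{prop:cover}. Moreover, \(e(K)=O(M)\).
\end{lemma}

\begin{proof}
Vertices of \(K\) in \(A\) have degree at least \(2\) by definition. For a vertex \(b\) of \(K\) in \(B\), choose an edge of \(H\) whose image contains \(b\), and one whose image does not. A cycle of length at most \(2k\) through both reduces to a cycle of \(K\) through \(b\).

Given two edges of \(K\), choose a preimage of each in \(H\), and a cycle of \(H\) of length at most \(2k\) through the two preimages. Project this cycle and delete only the detours at leaves. The result is a closed walk in \(K\) of length at most \(2k\) that contains both edges. In particular, \(K\) is connected.

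Proposition~\ref{prop:cover} and Lemma~\ref{lem:closure} now give a set \(Y\) of size \(O(1)\) satisfying \eqref{eq:cover}. By Lemma~\ref{lem:extend}(i), every edge of \(K\) lies on a path of length at most \(k\) between two vertices of \(Y\). By (F3), there are \(O(M)\) such paths.
\end{proof}

\subsection{The leaves}

A single vertex of \(B^*\) may carry about \(d\) leaves, so it remains to bound \(|B^*|\) by a constant. We use the fact that each leaf on a cycle shortens the reduced cycle by \(2\).

\begin{lemma}[Few vertices carry leaves]\label{lem:leaves}
We have \(|B^*|=O(1)\).
\end{lemma}

\begin{proof}
Put \(\kappa'=(2k\kappa^{2k})^2(k\kappa^3+2\kappa)\). We may assume that \(|B^*|>\kappa'\). Add \(\kappa'+1\) vertices of \(B^*\) to the set given by Proposition~\ref{prop:cover}, and apply Lemma~\ref{lem:closure}. We obtain a closed set \(Y\) with
\[
        |Y|=O(1),\qquad|Y\cap B^*|>\kappa'.
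\]
Enlarging a set does not increase heights, so \eqref{eq:cover} holds for \(Y\). By Lemma~\ref{lem:extend}(ii) with \(g=k\), every vertex of height at least \(2\) has degree at most \(\kappa\) in \(K\).

\smallskip
\noindent\emph{Equality never holds in \eqref{eq:cover}.}
Suppose that an edge \(az\) of \(K\), with \(a\in A\) and \(z\in B\), satisfies \(h(a)+h(z)=k-1\). The two heights differ by at most \(1\), so both are at least \(j\ge2\).

Let \(b\in Y\cap B^*\), so that \(b\ne z\). Choose a cycle of \(H\) of length at most \(2k\) that contains a preimage of \(az\) and a preimage of an edge from \(b\) to a leaf. Its reduced cycle \(Q\) contains \(b\) and \(z\). According as \(a\) is not or is a spur, one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(Q\) contains \(az\) and has length at most \(2k-2\);
\item \(Q\) has length at most \(2k-4\).
\end{enumerate}
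Follow \(Q\) from \(z\) in each direction until the height first equals \(1\). Since \(h(b)=0\), this happens before \(b\) is reached, at two distinct vertices \(w,w'\). They split \(Q\) into a path \(T\) through \(z\) and a path \(T'\) through \(b\). In case (a), the length of \(T\) is at least
\[
        (h(a)-1)+1+(h(z)-1)=k-2.
\]
In case (b), it is at least \(2(h(z)-1)\ge2j-2\ge k-4\). So in both cases \(T'\) has length at most \(k\).

We now count the possibilities for \(b\), with \(z\) fixed. The interior vertices of \(T\) have height at least \(2\), and hence degree at most \(\kappa\). So there are at most \((2k\kappa^{2k})^2\) possibilities for \((w,w')\). Fix one, and let \(y,y'\) be the first and last vertices of \(T'\) in \(Y\).

If \(y\ne y'\), these vertices cut \(T'\) into three paths of positive length, each therefore of length at most \(k-2\). The outer two are routes from \(w\) and \(w'\), and the middle one contains \(b\). By (C2) and Lemma~\ref{lem:ears}, this leaves at most \(k\kappa^3\) possibilities for \(b\). If \(y=y'\), then this vertex is \(b\). One of the two parts of \(T'\) has length at most \(k/2\) and is a route, which leaves at most \(2\kappa\) possibilities. Altogether \(|Y\cap B^*|\le\kappa'\), a contradiction.

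\smallskip
\noindent\emph{The vertices outside \(Y\).}
We may now apply Lemma~\ref{lem:extend}(ii) with \(g=k-1\). It shows that every vertex outside \(Y\) has degree at most \(\kappa\).

Let \(b,b'\) be distinct vertices of \(B^*\setminus Y\). Choose a leaf at each, and a cycle of \(H\) of length at most \(2k\) through the two leaves. Its reduced cycle \(Q\) contains \(b\) and \(b'\) and has length at most \(2k-4\). Suppose that both arcs of \(Q\) between \(b\) and \(b'\) meet \(Y\). Then \(b\) and \(b'\) are interior vertices of two edge-disjoint subpaths of \(Q\), each with its ends in \(Y\) and its interior outside \(Y\). By (C1), each has length at least \(k-1\). This is impossible, since \(2k-2>2k-4\).

Thus any two vertices of \(B^*\setminus Y\) are joined in \(K-Y\) by a path of length less than \(2k\). It follows that \(|B^*\setminus Y|\le2k\kappa^{2k}\), and hence \(|B^*|=O(1)\).
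\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
By Lemma~\ref{lem:core}, \(e(K)=O(M)\). If \(L=1\), then \(\pi(H)\) is isomorphic to \(H\), so \(B^*\) is empty. If \(L\ge2\), then \(d|B^*|=O(M)\) by Lemma~\ref{lem:leaves} and \eqref{eq:dM}. In both cases \eqref{eq:split} gives \(e(H)=O(LM)\).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(x=d^{k-1}/n\). The minimum in Theorem~\ref{thm:lower} equals \(d\min\{d,x^{1/j},x\}\). Its three terms are smallest when \(x\ge d^j\), when \(1\le x\le d^j\), and when \(x\le1\), respectively. Since \(k-1-j=\floor{k/2}\), these are the three stated ranges of \(\beta\). This proves the lower bounds.

For the upper bound in the first range, partition the \(n\) vertices into cliques of orders between \(\ceil{2d}+1\) and \(2\ceil{2d}+2\). This graph has at least \(dn\) edges. The edges of an internally \(C_{\le2k}\)-connected subgraph lie in one clique, so there are \(O(d^2)\) of them.

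It remains to consider \(\beta\) in the range \eqref{eq:range}. Apply the construction of Sections~\ref{sec:random}--\ref{sec:blowup} with \(n_0=\floor{n/2}\) and \(d_0=16n_0^{1-\beta}=\Theta(d)\) in place of \(n\) and \(d\). By \eqref{eq:size}, the resulting graph has at most \(n\) vertices and at least \(8n_0^{2-\beta}\ge n^{2-\beta}\) edges. Add isolated vertices to bring its order to \(n\). By Proposition~\ref{prop:blowup}, its internally \(C_{\le2k}\)-connected subgraphs have \(O(LM)\) edges. We always have
\[
        LM=\frac{d_0^k}{L^{j-1}n_0}=O\Bigl(\frac{d^k}{n}\Bigr),
\]
which is the bound in the third range. In the second range \(x\ge1\), so \(L=O(x^{1/j})\) and
\[
        LM\le Ld_0=O\bigl(d\,x^{1/j}\bigr).\qedhere
\]
\end{proof}

Corollary~\ref{cor:threshold} follows by comparing exponents.

\section{Concluding remarks}

The middle regime is the result of a balance. Blowing up one side by a factor \(L\) creates copies of \(K_{L,\Theta(d)}\), which have \(\Theta(Ld)\) edges. At the same time it lowers the bound on the number of edges on short paths between two centres to \(d^k/(L^{j-1}n)\). These two quantities agree when \(L=(d^{k-1}/n)^{1/j}\). There is a gain only if \(j\ge2\), so the phenomenon first appears for cycles of length \(10\). For \(k=3\), the minimum in Theorem~\ref{thm:lower} reduces to the order \(n^{2-3\beta}\) found in \cite{DER84}.

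Following \cite{FS08}, one may also require adjacent edges to share a cycle of length at most \(2k-2\). For odd \(k\ge7\) this does not move the threshold in Corollary~\ref{cor:threshold}. Indeed, an internally \(C_{\le2k-2}\)-connected graph has the stronger property, and \(\floor{(k-1)/2}=\floor{k/2}\).

Our results do not cover \(k=4\). The lower bound needs the path \eqref{eq:five} of length five, and the covering argument needs \(\floor{k/2}+1\le k-2\).

\end{document}
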